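\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,xspace}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ff}{\textsc{Firefighter}\xspace}
\newcommand{\gff}{\textsc{Generalized Firefighter}\xspace}

\begin{document}
\title{Firefighting in Subexponential Time on All Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In the \ff problem a fire spreads through a graph in rounds, one vertex may be protected per round, and the number of burned vertices is to be minimized. On $n$-vertex trees the problem is solvable in time $2^{O(\sqrt n)}$. In 2011, Cygan, Fomin, and van Leeuwen asked whether time $2^{o(n)}$ is possible on planar graphs, or at least on outerplanar graphs. We show that it is possible on all graphs. Our algorithm is deterministic, uses polynomial space, and runs in time $2^{O(n/(\log n)^c)}$ for an absolute constant $c>0$. It builds on the technique behind the recent refutation of the Exponential Time Hypothesis. Conversely, we reduce 3-SAT to \ff on planar graphs of bounded treewidth with only a polylogarithmic increase in size. Hence, under the Satisfiability Hypothesis, even these graphs admit no $2^{O(n^{1-\varepsilon})}$-time algorithm.
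\end{abstract}

\section{Introduction}
The \ff problem of Hartnell~\cite{Hartnell} is a one-player game on a graph $G$. A vertex $s$ catches fire in round $0$. In every later round the player may protect one vertex that is not burning, after which each unprotected neighbor of a burning vertex catches fire. Both states are permanent. The player wants to minimize the number of vertices that ever burn. Finbow and MacGillivray~\cite{survey} survey the subject.

The problem is NP-hard on trees of maximum degree three~\cite{FKMR} and on trees of pathwidth three~\cite{CC}. Cai, Verbin, and Yang~\cite{CVY} solved it on $n$-vertex trees in time $2^{O(\sqrt n\log n)}$. Cygan, Fomin, and van Leeuwen~\cite{CFL} (see also~\cite{journal}) improved this to $O(2^{\sqrt{2n}}n^{3/2})$. They also showed how to decide on any graph, in time $O(3^kn)$, whether the loss can be limited to $k$ vertices. In terms of $n$ alone, trying all sets of protected vertices takes time $2^nn^{O(1)}$.

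Cygan et al.\ asked for a $2^{o(n)}$-time algorithm on planar graphs, and noted that none was known for outerplanar graphs either. To our knowledge both cases have remained open. The usual separator method~\cite{LT} does not apply, because the two sides of a separator compete for the same firefighter in every round.

In October 2026, preprints of Anthropic~\cite{Ant} and OpenAI~\cite{OAI} refuted the Exponential Time Hypothesis by solving 3-SAT with $m$ clauses in time $2^{O(m/\sqrt{\log m})}$. This does not by itself settle the question. A direct encoding of \ff records when each vertex burns. It thus has $\Omega(n\log n)$ variables, and loses more than the SAT algorithm gains.

We consider the following version of the problem, in which fire spreads along arcs and an undirected edge stands for two arcs.

\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\gff\\
\textbf{Input:} An $n$-vertex digraph $G$ with vertex set $V$, a set $S$ of initially burning vertices, a set $U$ of vertices that cannot be protected, integers $0=b(0)\le b(1)\le\dots\le b(n)$, nonnegative integer weights $\omega(v)\le n^{O(1)}$, and an integer $k$.\\
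\textbf{Question:} Can the burned weight be kept to at most $k$ by protecting at most $b(t)-b(t-1)$ vertices in each round $t$?
\end{minipage}}\medskip

\noindent \ff is the case $S=\{s\}$, $U=\emptyset$, $b(t)=t$, $\omega\equiv1$. The definition also covers \textsc{Maximum $k$-Vertex Protection}~\cite{CVY}, the game with several firefighters~\cite{journal}, and resource minimization for fire containment~\cite{ChCh}.

\medskip\noindent\textbf{Our results}\ \ We answer the question of Cygan et al.\ without any restriction on the graph, and we show that planarity is of limited help.
\begin{itemize}
\item In Section~\ref{sec:alg}, we solve \gff deterministically in time $2^{O(n/(\log n)^c)}$ and polynomial space, for an absolute constant $c>0$. The result is unconditional. The constant is tiny, and the algorithm is of asymptotic interest only.
\item In Section~\ref{sec:planar}, we reduce 3-SAT with $m$ clauses to \ff on planar graphs of bounded treewidth with $O(m\log^7m)$ vertices. The Satisfiability Hypothesis~\cite{SH,MIT} says that there is no $\varepsilon>0$ for which CNF formulas of length $L$ can be decided in time $2^{O(L^{1-\varepsilon})}$. Under this hypothesis, the exponent $\sqrt n$ for trees does not extend to planar graphs, and neither does any exponent $n^{1-\varepsilon}$.
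\end{itemize}

The algorithm cuts time into epochs. Checking the order of events inside an epoch requires seeing the whole epoch, but we show that the epochs can be described with very few bits per vertex. Checking that different epochs agree takes many more bits, but can be done in much smaller pieces. We compress the second kind of check until it is as cheap as the first, and then compress both together.

The compression step is not ours. Lemma~\ref{lem:cross} and the proof of Lemma~\ref{lem:compress} come from~\cite{Ant}, in the form given by Gaspers~\cite[Section~3]{Gaspers}. We need to apply the step to only part of a network, so we include the proofs; no result of those preprints is assumed. We handle dense graphs by the fingerprint method of Kleitman and Winston~\cite{KW}. Koana, Kumabe, and Nederlof~\cite{KKN} have already combined such container arguments with the new SAT algorithms, for \textsc{$k$-Set Cover} and \textsc{Hamiltonicity}. Other recent work treats nondeterministic Turing machines~\cite{SS}, vertex-ordering problems~\cite{order}, and counting with some constraints of large width~\cite{wide}.

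\section{Subexponential Algorithm on General Graphs}\label{sec:alg}
This section proves our main result.

\begin{theorem}\label{thm:main}
\gff can be solved deterministically in time $2^{O(n/(\log n)^c)}$ and polynomial space, where $c=1/20000$.
\end{theorem}

We first give an algorithm for a class of networks, and then reduce firefighting to that class. Logarithms are binary. We assume that $n$ exceeds a large constant, since otherwise brute force applies. Throughout the section,
\[
j=\Big\lfloor\frac{\log\log n}{1400}\Big\rfloor,\qquad \kappa=j\cdot20^j,\qquad R=2^\kappa,\qquad H=R^{2\cdot20^{300j}}.
\]
We have $\kappa^4\le\log H$, and $\log H=o(\log n)$ because $20^{301}<2^{1301}$.

\subsection{Networks with Two Scales}
A \emph{network} consists of nodes and wires. Each wire joins two distinct nodes and carries one bit; parallel wires are allowed. The \emph{width} $w(a)$ of a node $a$ is its number of wires. Each node has an integer-valued function of the bits on its wires. The \emph{value} of the network is the sum, over all assignments to the wires, of the product of these functions. To \emph{merge} a set of nodes, we multiply their functions and sum over the wires inside the set. This preserves the value.

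We write $[\phi]$ for the indicator of a statement $\phi$.

\begin{lemma}[\cite{Ant,Gaspers}]\label{lem:cross}
For $x,y,u,v\in\{0,1\}^\ell$ we have $[x=v][y=u]=T_{\rm row}+T_{\rm col}$, where $T_{\rm row}$ is a sum of at most $2^{1.8\ell}$ products $f(x,y)f'(u,v)$, and $T_{\rm col}$ is a sum of at most $2^{1.8\ell}$ products $f(x,u)f'(y,v)$. All these functions are integer-valued and can be evaluated in time $2^{O(\ell)}$ and polynomial space.
\end{lemma}
\begin{proof}
For single bits one checks that
\[
[x_i=v_i][y_i=u_i]=[x_i=u_i][y_i=v_i]-(x_i-y_i)(u_i-v_i).
\]
Multiply over all $i$ and expand. Let $T_{\rm row}$ collect the terms that use the second summand at least $\ell/2$ times, and let $T_{\rm col}$ collect the rest.

The functions $x_i-y_i,\,1,\,y_i,\,x_iy_i$ form a $\mathbb Z$-basis of the integer functions of $(x_i,y_i)$. Expand $T_{\rm row}$ in products of these basis functions, with coefficients depending on $(u,v)$. Only products in which at least $\ell/2$ factors have the form $x_i-y_i$ occur, and there are at most $2^\ell3^{\ell/2}\le2^{1.8\ell}$ of them. The same argument applies to $T_{\rm col}$ with the basis $[x_i=u_i],\,x_i,\,u_i,\,x_iu_i$. Each coefficient is computed by summing over the at most $2^\ell$ terms.
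\end{proof}

Suppose that some nodes of a network are declared \emph{active}. A wire is \emph{inner} if both its ends are active.

\begin{lemma}\label{lem:compress}
Let $h\ge16$ be an integer, $g=h^2$, and $L\ge g^5$. Suppose that there are $W$ inner wires, and that the widths of the active nodes are at most $L/h^{20}$ and sum to at most $L$. Then the value of the network is the sum of the values of at most $2^{g^4}$ networks. In each of them,
\begin{itemize}
\item the inactive nodes keep their functions and their wires,
\item there are $g$ active nodes, each of width at most $L/h$, and
\item there are at most $0.95W+3L/g$ inner wires.
\end{itemize}
Up to a polynomial factor, a new function can be evaluated with $2^{O(L/g)}$ steps and calls to old functions, using polynomial additional space.
\end{lemma}
\begin{proof}
Send each active node independently to a uniformly random position of a $g\times g$ grid. For distinct positions $A,A'$, let $Y_{AA'}$ count the inner wires between them. Let $Y_A$ be the total width of the nodes sent to $A$. Then $\mathbb EY_{AA'}=2W/g^4$ and $\mathbb EY_A\le L/g^2$.

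Wires without a common end are placed independently. Hence the variances of the $Y_{AA'}$, over unordered pairs, sum to at most the number of ordered pairs of inner wires with a common end. This is at most $\sum_{a\text{ active}}w(a)^2\le L^2/g^{10}$. The variances of the $Y_A$ sum to at most the same quantity. So there is a placement in which each variable is within $2L/g^5$ of its mean, and we find one by exhaustive search. It satisfies
\[
Y_A\le 2L/g^2,\qquad Y_{AA'}\le\ell:=\lfloor2W/g^4+2L/g^5\rfloor\le2L/g^4.
\]
Merge the nodes at each position, giving an empty position the function $1$. Add dummy wires, forced to $0$ by one of their ends, until any two positions share exactly $\ell$ wires.

Two positions in different rows and different columns form a diagonal of exactly one rectangle. In each rectangle, give every corner its own copy of the string on its diagonal: $x$ and $y$ to the upper left and upper right corners, and $u$ and $v$ to the lower left and lower right corners. Inserting the factor $[x=v][y=u]$ preserves the value. By Lemma~\ref{lem:cross}, the value is now a sum of at most $2^{g^4}$ terms, one for each choice of $T_{\rm row}$ or $T_{\rm col}$ in every rectangle.

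Fix a term. Suppose that at least half of the rectangles have $T_{\rm row}$; otherwise exchange rows and columns below. Replace the factor of each rectangle by a node reading $(x,y)$ and a node reading $(u,v)$. For $T_{\rm row}$, join the two by $\lceil1.8\ell\rceil\le2\ell$ wires that carry the index of a product, where unused indices contribute $0$. For $T_{\rm col}$, join them by $2\ell$ wires that carry $(x,y)$. Now merge each row with the new nodes that read its copies. The $g$ results are the new active nodes.

There are at most $g^4/4$ rectangles, and at most $g^3\ell/2$ wires run within columns. So the number of inner wires is at most
\[
\tfrac14g^4(1.9\ell+1)+\tfrac12g^3\ell\le0.95W+3L/g.
\]
A new active node has at most $g^3\ell\le2L/g$ inner wires and at most $2L/g$ other wires, so its width is at most $L/h$. Its function is a sum over $O(L/g)$ bits of a product of old functions and functions from Lemma~\ref{lem:cross}.
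\end{proof}

In the next theorem there are far more than $n$ wires, but few of them touch the wide nodes. The general bound of~\cite{Gaspers} depends only on the total and the largest width, and is not subexponential in $n$ for such networks.

\begin{theorem}\label{thm:two}
Consider a network with at most $\sqrt n$ nodes, each designated \emph{narrow} or \emph{wide}, such that
\begin{enumerate}
\item narrow nodes have width at most $n/H$, and wide nodes at most $n/R$;
\item there are $O(n\kappa^5)$ wires, of which $O(nj)$ have a wide end;
\item all functions take values in $\{0,1\}$ and can be evaluated in time $2^{O(n/\kappa)}$ and polynomial space.
\end{enumerate}
Its value can be computed in time $2^{O(nj\,0.95^j)}$ and polynomial space.
\end{theorem}
\begin{proof}
We first iterate Lemma~\ref{lem:compress}. Let $h\ge16$ and $h^{20^p}\le L$. Suppose that at most $L/4$ wires have an active end, and that active nodes have width at most $L/h^{20^p}$. Apply the lemma with the parameters $h^{20^{p-1}},\dots,h^{20},h$ in turn. The number of inner wires stays at most $L/4$, because $0.95/4+3/256<1/4$. Hence the active widths always sum to at most $L$. At the end, active nodes have width at most $L/h$, and there are at most $(0.95^p+1/h)L$ inner wires.

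We use this twice. First let the narrow nodes be active, and take $L=L_1=\Theta(n\kappa^5)$, $h=R^2$, and $p=300j$, so that $h^{20^p}=H$. Since $0.95^{300}\cdot20^5<1$, only $O(n)$ inner wires remain. The new nodes have width at most $L_1/R^2\le n/R$. So every resulting network has $O(nj)$ wires in total and all widths at most $n/R$.

Next let all nodes be active, and take $L=L_2=\Theta(nj)$, $h=2^j$, and $p=j$, so that $h^{20^p}=R$. The resulting networks have $O(nj\,0.95^j)$ wires. We evaluate them by trying all assignments.

There are $301j$ levels. At each level $g\le H=n^{o(1)}$, so the search for a placement and the number of terms cost a factor $2^{O(\sqrt n\log n)}$. Functions are evaluated recursively on demand. One evaluation at the last level takes time
\[
n^{O(j)}\,2^{O(L_1/R^4+L_2/4^j+n/\kappa)}.
\]
All these factors are within the claimed bound. If the original network has $w$ wires, then its value lies between $0$ and $2^w$, so we may compute modulo $2^{w+1}$. Processing the terms depth first takes polynomial space.
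\end{proof}

\subsection{Schedules and Labelings}
We now turn to firefighting. As in~\cite[Section~3.1]{CFL}, it is convenient to charge for a protected vertex only when the fire arrives at it. A \emph{schedule} is a set $B\supseteq S$ together with a function $\tau\colon V\to\{0,\dots,n-1,\infty\}$ such that
\begin{itemize}
\item[(S1)] $\tau$ is zero on $S$, finite on $B$, and infinite on $U\setminus B$;
\item[(S2)] $\tau(v)\le\tau(u)+1$ for every arc $uv$ with $u\in B$;
\item[(S3)] $|\{v\notin B:\tau(v)\le t\}|\le b(t)$ for $0\le t<n$.
\end{itemize}
It is \emph{tight} if every $v$ with $0<\tau(v)<\infty$ has a \emph{parent}, that is, an in-neighbor $u\in B$ with $\tau(u)=\tau(v)-1$.

\begin{lemma}\label{lem:schedule}
The burned set of any strategy is the set $B$ of a tight schedule. Conversely, for any schedule there is a strategy under which only vertices of $B$ burn.
\end{lemma}
\begin{proof}
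Given a strategy, let $\tau(v)$ be the round in which $v$ catches fire. If $v$ never burns, let $\tau(v)=1+\min\tau(u)$ over its burned in-neighbors $u$, or $\infty$ if it has none. In the finite case $v$ is protected by round $\tau(v)$, which gives (S3). The other conditions are immediate.

Given a schedule, protect the vertices outside $B$ with finite $\tau$, in nondecreasing order of $\tau$ and as early as possible. By (S3), the turn of such a vertex $v$ comes by round $\tau(v)$. By (S2) and induction on $t$, every vertex burning after round $t$ lies in $B$ and has $\tau\le t$. In particular, all protections are legal.
\end{proof}

Partition $\{0,\dots,n-1\}$ into consecutive intervals $I_1=\{0\},I_2,\dots,I_q$, called \emph{epochs}. An epoch is \emph{long} if it has at least two rounds. A \emph{label} consists of an epoch, one of the types \emph{burning} and \emph{protected}, and two optional flags, \emph{first} and \emph{last}. There is one further label $\infty$, which has no type or flags and counts as later than all epochs. So the set $\Lambda$ of labels has size $8q+1$.

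For a burning label $\lambda$ of epoch $e$, let $A(\lambda)$ consist of all labels of epoch at most $e$ and, if $\lambda$ is flagged last, also the labels of epoch $e+1$ that are flagged first. For a labeling $x\colon V\to\Lambda$, let $X_e$ be the set of vertices labeled with epoch $e$, and let $p_e$ count the protected vertices of earlier epochs. The \emph{cost} of $x$ is the weight of its burning vertices. We call $x$ \emph{valid} if
\begin{itemize}
\item[(L1)] the vertices of $S$ are burning and have epoch $1$, and no vertex of $U$ is protected;
\item[(L2)] $x_v\in A(x_u)$ for every arc $uv$ with $u$ burning;
\item[(L3)] for every $e$ there is a function $\tau_e\colon X_e\to I_e$ such that
\begin{itemize}
\item $\tau_e$ equals $\min I_e$ on vertices flagged first and $\max I_e$ on vertices flagged last,
\item $\tau_e(v)\le\tau_e(u)+1$ for every arc $uv$ inside $X_e$ with $u$ burning,
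\item $p_e+|\{v\in X_e\text{ protected}:\tau_e(v)\le t\}|\le b(t)$ for all $t\in I_e$.
\end{itemize}
\end{itemize}

A schedule \emph{induces} a labeling. A vertex $v$ with finite $\tau(v)$ gets the epoch containing $\tau(v)$, is burning exactly when $v\in B$, and is flagged first or last exactly when $\tau(v)$ is the first or last round of that epoch. All other vertices get $\infty$.

\begin{lemma}\label{lem:label}
Every induced labeling is valid, and the burning vertices of any valid labeling form the set $B$ of a schedule. Given $p_e$ and the labeled set $X_e$, condition (L3) for $e$ can be tested in polynomial time.
\end{lemma}
\begin{proof}
The first statement follows from the definitions. For the second, combine the functions $\tau_e$, and put $\tau=\infty$ elsewhere. Conditions (S1) and (S3) follow from (L1) and (L3). For an arc leaving a burning vertex, (S2) is trivial if the arc enters an earlier epoch, follows from (L3) if it stays in its epoch, and follows from (L2) and the flags otherwise.

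To test (L3), let $\delta(v)$ be the distance to $v$ from the vertices of $X_e$ flagged first, using arcs inside $X_e$ with burning tails. The function $\min\{\max I_e,\ \min I_e+\delta(v)\}$ satisfies the arc conditions, respects the flag first, and is pointwise at least any feasible $\tau_e$. It is therefore feasible whenever some function is.
\end{proof}

\subsection{Describing the Long Epochs}
Let $r=R^2$ and $d=\kappa^2$. Listing the vertices of a set of size $n/r$ takes $\Theta(\kappa)$ bits per vertex, whereas Theorem~\ref{thm:two} allows only $O(j)=O(\log d)$. We therefore guess a little information, after which each long epoch is a forest whose vertices choose their children from lists of length at most $d$.

A \emph{sketch} consists of a partition into $q\le(r+1)(d+1)$ epochs and two labeled vertex sets $F$ and $C$, each of size at most $n/d$. The labels on $F$ must be burning. Since $\log|\Lambda|=O(\kappa)$, the number of sketches is at most $n^{O(q)}(d|\Lambda|)^{O(n/d)}=2^{O(n/\kappa)}$. A sketch determines the following objects.
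\begin{itemize}
\item For $v\in V$, the set $A_v$ is the intersection of $A(\lambda)$ over the labels $\lambda$ of the in-neighbors of $v$ in $F$. If there are none, then $A_v=\Lambda$.
\item For a burning label $\lambda$, the set $N(u,\lambda)$ consists of the out-neighbors $v$ of $u$ with $A_v\not\subseteq A(\lambda)$. We call $\lambda$ \emph{admissible} at $u$ if $|N(u,\lambda)|\le d$.
\item The set $Y_e$ consists of the vertices of $C$ labeled with epoch $e$, and the vertices $v$ for which $e$ is the latest epoch occurring in $A_v$. Note that $\sum_e|Y_e|\le2n$.
\end{itemize}
An \emph{$e$-forest} is a rooted forest of depth less than $d$ on a subset of $V$. Its vertices carry labels of epoch $e$, and its roots lie in $Y_e$. If a vertex $u$ with label $\lambda$ has children, then $\lambda$ must be burning and admissible at $u$, and the children must lie in $N(u,\lambda)$. A labeling $x$ \emph{fits} the sketch if
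\begin{itemize}
\item[(F1)] $x_v\in A_v$ for every $v$, and $x_v$ is admissible at $v$ whenever it is burning;
\item[(F2)] for each long epoch $e$, we have $|X_e|\le n/r$, and $X_e$ with the labels of $x$ is the vertex set of an $e$-forest.
\end{itemize}

\begin{lemma}\label{lem:sketch}
Every \textsc{Yes}-instance has a sketch and a valid labeling of cost at most $k$ that fits it.
\end{lemma}
\begin{proof}
Take a tight schedule with $\omega(B)\le k$. As in the shifting technique~\cite{Baker}, choose a residue $a$ for which $C=\{v:\tau(v)<\infty,\ \tau(v)\equiv a\pmod d\}$ has at most $n/d$ vertices.

Let $N_t=|\{v:\tau(v)\le t\}|$. Mark round $0$ and every round $t\ge1$ with $\lfloor rN_t/n\rfloor>\lfloor rN_{t-1}/n\rfloor$. There are at most $r+1$ marked rounds and at most $r+1$ maximal runs of unmarked rounds. Each run contains the $\tau$-values of at most $n/r$ vertices. In each run, the rounds from the first one congruent to $a$ onward, if any, form one epoch. Every other round is an epoch by itself. Then $q\le(r+1)(d+1)$. Let $x$ be the induced labeling.

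To construct $F$, start with the empty set and scan $B$ in nondecreasing order of $\tau$. Add a vertex to $F$ if more than $d$ of its out-neighbors do not yet have an in-neighbor in $F$. Then $|F|\le n/d$. Label $F$ and $C$ according to $x$.

By (L2) we have $x_v\in A_v$ for all $v$. Observe that $A(x_f)\subseteq A(x_u)$ whenever $f,u\in B$ and $\tau(f)\le\tau(u)$. So $N(u,x_u)$ contains no vertex that has an in-neighbor in $F$ just after $u$ is scanned. At most $d$ out-neighbors of $u$ remain, which proves (F1).

Let $e$ be a long epoch and $v\in X_e\setminus Y_e$. As $v\notin C$, the round $\tau(v)$ is not the first of $I_e$. So $v$ has a parent $u\in X_e$, and $u$ is not flagged last. If $A_v\subseteq A(x_u)$, then $A_v$ has no label later than epoch $e$. Since $x_v\in A_v$, this would give $v\in Y_e$. Hence $v\in N(u,x_u)$. Attaching every such $v$ to a parent gives a forest with roots $X_e\cap Y_e$. Its depth is less than $d$, because $\tau$ drops by one at each step towards the root and all vertices of $C\cap X_e$ are roots. This proves (F2).
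\end{proof}

\subsection{The Algorithm}
Fix a sketch. We build networks with one narrow node for each of $M=H^2$ parts of $V$, and one wide node for each long epoch.

\paragraph{Parts.} A \emph{step} leads from a vertex $u$ to a vertex of $N(u,\lambda)$, for any $\lambda$ admissible at $u$. Let $T(u)$ be the set of vertices reachable from $u$ in at most $d$ steps. Then
\[
|T(u)|\le\Delta:=(d|\Lambda|+1)^d=2^{O(\kappa^3)}=H^{o(1)}.
\]
Let $\mu(v)=\min\{M,|\{u:v\in T(u)\}|\}$. Sort the vertices by nonincreasing $\mu$ and deal them cyclically into parts $V_1,\dots,V_M$. Each part has at most $\lceil n/M\rceil$ vertices, and its $\mu$-values sum to at most $n\Delta/M+M$. Put $T_i=\bigcup_{u\in V_i}T(u)$. For $i\ne i'$ let $Q_{i,i'}=(T_i\cap V_{i'})\times\Lambda$. A vertex $v$ lies in at most $\mu(v)$ of the sets $T_i$. So for every $i$,
\begin{equation}\label{eq:Q}
\sum_{i'\ne i}\big(|Q_{i,i'}|+|Q_{i',i}|\big)=O(n\Delta|\Lambda|/M)=o(n/H).
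\end{equation}
We view a pair $(v,\lambda)\in Q_{i,i'}$ as a \emph{claim}, made by part $i$ and checked by part $i'$, that $v$ has label $\lambda$.

\paragraph{Profiles.} A \emph{profile} specifies the following nonnegative integers:
\begin{itemize}
\item the number of vertices of each label in $V_i$, summing to $|V_i|$;
\item the burning weight $\omega_i\le\omega(V_i)$ in $V_i$, with $\sum_i\omega_i\le k$;
\item numbers of claims $c_{i,i'}\le|Q_{i,i'}|$, with total at most $(d+1)n$;
\item for each long epoch $e$, a number of vertices $m_{e,i}\le|T_i|$ and a number of roots $m'_{e,i}\le\min\{m_{e,i},|Y_e\cap V_i|\}$.
\end{itemize}
The label counts determine all $p_e$ and $|X_e|$. We require $\sum_im_{e,i}=|X_e|\le n/r$ for each long epoch. For an epoch of one round, (L3) is a condition on the label counts, and we require it too. A profile consists of $n^{o(1)}$ polynomially bounded integers, so there are $2^{n^{o(1)}}$ profiles.

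\paragraph{Wires.} Fix a profile. For each ordered pair $i\ne i'$, wires between the narrow nodes $i$ and $i'$ carry a set of $c_{i,i'}$ claims from $Q_{i,i'}$. The set is encoded by its lexicographic rank among the subsets of this size.

Wires between the narrow node $i$ and the wide node $e$ carry an $e$-forest $\Phi_{e,i}$ with $m_{e,i}$ vertices and $m'_{e,i}$ roots, all roots lying in $V_i$. The root set is encoded by its rank among the subsets of $Y_e\cap V_i$ of that size. In addition, each vertex takes two bits for the shape of the forest, written with parentheses, and three bits for its type and flags. It takes $\lceil\log d\rceil$ more bits for its position in the list $N(u,\lambda)$ of its parent. Both encodings can be decoded in polynomial time.

\paragraph{Functions.} A node has value $0$ if one of its strings does not encode an object of the prescribed kind. Otherwise it has value $1$ or $0$ according to whether the following condition holds.

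The wide node $e$ requires that $\Phi_{e,1},\dots,\Phi_{e,M}$ be vertex-disjoint, and that their union satisfy (L3) with the value $p_e$ of the profile.

The narrow node $i$ requires that there be a labeling $x$ of $V_i$ with the four properties below. Here a pair $(v,\lambda)$ is \emph{supported} if it is a claim made by $i$, or if $v\in V_i$ and $x_v=\lambda$.
\begin{enumerate}
\item[(a)] On $V_i$, the labeling satisfies (L1) and (F1), and has the label counts and burning weight of the profile.
\item[(b)] Every claim $(v,\lambda)$ checked by $i$ satisfies $x_v=\lambda$.
\item[(c)] For every burning $u\in V_i$ and every $v\in N(u,x_u)$, some pair $(v,\lambda)$ with $\lambda\in A(x_u)$ is supported.
\item[(d)] Every vertex of every forest $\Phi_{e,i}$, paired with its label there, is supported.
\end{enumerate}

\begin{lemma}\label{lem:correct}
An instance is a \textsc{Yes}-instance if and only if some sketch and profile give a network of positive value.
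\end{lemma}
\begin{proof}
For a \textsc{Yes}-instance, take the sketch, labeling, and forests of Lemma~\ref{lem:sketch}. Let $\Phi_{e,i}$ consist of the trees of epoch $e$ that are rooted in $V_i$. Let node $i$ claim the true labels of those vertices outside $V_i$ that it needs for (c) and (d). These vertices lie in $T_i$. In total, (c) needs at most $dn$ claims and (d) at most $n$. The resulting numbers form a profile, and all nodes have value $1$.

Conversely, suppose that all nodes have value $1$ under some assignment. Combine witnessing labelings of the parts into a labeling $x$ of $V$. By (b), all supported pairs agree with $x$. By (a), $x$ satisfies (L1) and has cost at most $k$. Consider an arc $uv$ with $u$ burning. If $v\in N(u,x_u)$, then $x_v\in A(x_u)$ by (c). Otherwise $x_v\in A_v\subseteq A(x_u)$. So (L2) holds.

For a long epoch $e$, condition (d) shows that the forests $\Phi_{e,i}$ lie in $X_e$ and are correctly labeled. They are disjoint and have $|X_e|$ vertices in total, so their union is $X_e$. Thus the wide node has verified (L3). For the other epochs, (L3) is guaranteed by the profile. So $x$ is valid, and Lemmas~\ref{lem:label} and~\ref{lem:schedule} give the required strategy.
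\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We check that each network meets the conditions of Theorem~\ref{thm:two}. It has at most $M+q=n^{o(1)}$ nodes. We use the inequalities $\prod_i\binom{a_i}{b_i}\le\binom{\sum a_i}{\sum b_i}$ and $\binom ab\le(3a/b)^b$.

The sets $Q_{i,i'}$ have total size at most $n\Delta|\Lambda|$. So the number of wires carrying claims is at most
\[
M^2+\log\binom{n\Delta|\Lambda|}{(d+1)n}=O\big(dn\log(\Delta|\Lambda|)\big)=O(n\kappa^5).
\]
The width of the wide node $e$ is at most
\[
M+\log\binom{|Y_e|}{\sum_im'_{e,i}}+(5+\lceil\log d\rceil)\,|X_e|.
\]
The middle term is at most $(n/r)\log(3r)$, so this width is $O(n\kappa/R^2)$ and hence at most $n/R$. The middle term is also at most $|Y_e|$, so the widths of all wide nodes sum to $O(n\log d)=O(nj)$.

By~\eqref{eq:Q}, the narrow node $i$ has $o(n/H)$ wires carrying claims. It has $O(q|T_i|\log d)=o(n/H)$ wires carrying forests. Its function is evaluated by trying at most $|\Lambda|^{\lceil n/M\rceil}\le2^{n/\kappa}$ labelings. The function of a wide node takes polynomial time by Lemma~\ref{lem:label}.

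We apply Theorem~\ref{thm:two} to each of the $2^{O(n/\kappa)}$ pairs of a sketch and a profile in turn, and answer according to Lemma~\ref{lem:correct}. This takes time $2^{O(nj\,0.95^j)}$ and polynomial space. Finally, $\log(1/0.95)/1400>1/20000$, so $j\,0.95^j=O((\log n)^{-c})$.
\end{proof}

An optimal strategy can be found within the same bounds. Determine the least feasible $k$, fix the bits on the wires one at a time while keeping the value positive, and follow the proof of Lemma~\ref{lem:correct}.

\section{Hardness on Planar Graphs}\label{sec:planar}
We now return to the original game, on undirected and unweighted graphs with one firefighter per round.

\begin{theorem}\label{thm:planar}
Given a 3-CNF formula with $m$ clauses, one can construct in polynomial time a planar graph with $O(m\log^7m)$ vertices and treewidth $O(1)$, a vertex $s$, and an integer $k$, such that the formula is satisfiable if and only if a fire at $s$ can be limited to $k$ burned vertices.
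\end{theorem}

A CNF formula of length $L$ reduces to a 3-CNF formula with $O(L)$ clauses, so we obtain the following.

\begin{corollary}
Under the Satisfiability Hypothesis, there is no $\varepsilon>0$ for which \ff can be solved in time $2^{O(n^{1-\varepsilon})}$, even on planar graphs of bounded treewidth.
\end{corollary}

In the reduction, a bit is stored in the choice of a protected vertex, and is read later by a second branch of the fire. Bits in different parts of the drawing interact only by competing for the same rounds, so no crossings arise. The difficulty is that the fire travels along thin paths, which the player could cut. We keep the player busy in every round, and show that a single neglected threat creates a debt that keeps doubling. We assume that $m$ is sufficiently large.

\subsection{Construction}
We use circuits whose gates are joined by \emph{links} carrying bits. There are four kinds of gates, each with a condition. A \emph{choice} gate has no input and two outputs, which are not both $1$. A \emph{split} gate has one input and two outputs, each at most the input. A \emph{copy} gate has one input and one output, which is at most the input. A \emph{clause} gate has three inputs, which are not all $0$, and no output. A satisfying assignment to the links is \emph{exact} if each choice gate has exactly one output $1$, and the outputs of each split or copy gate equal its input.

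The gates form ordered layers. A \emph{bundle} is a set of links from one layer to the next that have distinct tails and distinct heads, the heads being in the same order as the tails. The next lemma is in the spirit of layouts of graph subdivisions~\cite{DW}.

\begin{lemma}\label{lem:circuit}
One can construct a layered circuit with $O(m\log m)$ gates, whose links are partitioned into $O(\log m)$ bundles, such that the circuit has an exact satisfying assignment if the formula is satisfiable, and no satisfying assignment otherwise.
\end{lemma}
\begin{proof}
By repeating literals and adding clauses $x\vee x\vee\neg x$, we may assume that every clause has three literals and that every literal occurs. The first layer has a choice gate for each variable, whose outputs stand for its two literals. Each of the next $O(\log m)$ layers has one split or copy gate for every output of the previous layer, in the same order. We choose them so that the last of these layers consists of one copy gate for each occurrence of a literal. Between two layers, the first outputs form one bundle and the second outputs another.

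Number the occurrences clause by clause, and sort them by binary radix sort. Each stable pass uses one layer of copy gates and two bundles, one per value of the digit. The final layer has the clause gates and uses three bundles, one per position in a clause.

A satisfying assignment of the formula clearly gives an exact one of the circuit. Conversely, in a satisfying assignment of the circuit, the outputs of choice gates with value $1$ are consistent literals, and each clause contains one of them.
\end{proof}

\paragraph{Timetable.} We fix an integer $\rho=\Theta(\log m)$ below. List the gates layer by layer, and give each a \emph{slot} of $\ell$ consecutive rounds, with $\ell$ as in Table~\ref{tab}. Put $\rho^2$ \emph{clock rounds} before the first slot, between consecutive slots, and after the last slot. The total number of rounds is $T=O(m\log^3m)$.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|cc|cc}
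 & & & \multicolumn{2}{c|}{first output} & \multicolumn{2}{c}{second output}\\
gate & $\ell$ & $\mu$ & $(\beta_1,\gamma_1)$ & $(\beta_0,\gamma_0)$ & $(\beta_1,\gamma_1)$ & $(\beta_0,\gamma_0)$\\\hline
choice & 8 & -- & $(3,7)$ & $(3,5)$ & $(5,8)$ & $(7,8)$\\
split & 16 & 6 & $(3,9)$ & $(3,6)$ & $(6,16)$ & $(9,16)$\\
copy & 12 & 5 & $(3,12)$ & $(3,5)$ & -- & --\\
clause & 24 & 5 & -- & -- & -- & --
\end{tabular}
\caption{Slot lengths and timing parameters.}\label{tab}
\end{table}

\paragraph{Clocks.} Create $\rho^2$ paths of length $T$ that start at $s$, called \emph{clocks}. For each clock round $t$, attach a new vertex $z_t$ to the vertex at distance $t-1$ from $s$ on clock number $t\bmod\rho^2$. We call $z_t$ a \emph{target}.

\paragraph{Cells.} Each link gets a \emph{cell}. Suppose that the slot of its tail starts with round $t+1$, and the slot of its head with round $t'+1$. Take $\beta_\sigma,\gamma_\sigma$ from the entry of the table for this output of the tail, and take $\ell,\mu$ from the row of the head.

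The upper half of the cell has a vertex $w$ and four paths from $w$, ending from left to right in vertices $c_1,b_1,b_0,c_0$. For $\sigma\in\{0,1\}$, the path to $b_\sigma$ has length $\beta_\sigma$ and the path to $c_\sigma$ has length $\gamma_\sigma$. Let $a_\sigma$ be the vertex preceding $b_\sigma$, and add the edge $a_\sigma c_\sigma$.

The lower half has a path through vertices $u_1,\dots,u_8$. Its segments $u_3u_4$ and $u_5u_6$ have length five, and the other segments are edges. Join $c_1$ to $u_1,u_2$, join $b_1$ to $u_3,u_4$, join $b_0$ to $u_5,u_6$, and join $c_0$ to $u_7,u_8$. Thus $b_1$ and $b_0$ are shortcuts, and the distances from $u_1$ to $u_1,\dots,u_8$ are
\[
\begin{array}{ll}
0,1,2,4,5,10,11,12&\text{using only the shortcut }b_1,\\
0,1,2,7,8,10,11,12&\text{using only the shortcut }b_0.
\end{array}
\]
From each $u_i$ a new path leads to a new target. The targets of $u_4$ and $u_5$ are the \emph{middle} targets. Choose the lengths so that a fire starting at $u_1$ in round $t'-12$, and using only the shortcut $b_1$, reaches the middle targets in round $t'+\mu$ and the other six in round $t'+\ell$. These lengths are at most $36$. If the fire uses only $b_0$ instead, then it reaches the middle targets three rounds later and the others at the same time as before. Protecting $b_\sigma$ will store the bit $\sigma$.

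The cells of each bundle are connected in their order by two routes from $s$. The \emph{write path} passes through their vertices $w$, reaching each after $t$ edges. The \emph{read path} enters each cell at $u_1$ and leaves it at $u_8$. Its connecting segments have lengths such that it reaches $u_1$ after $t'-12$ edges when each earlier cell is counted as $12$ edges. Both routes exist because $t$ and $t'$ increase along the bundle.

The \emph{threats} of a slot are the four upper paths of each outgoing cell, without $w$, and the eight paths to the targets of each incoming cell, without the vertices $u_i$. A slot of length $\ell$ has exactly $\ell$ threats. All threats are pairwise disjoint.

\paragraph{Vaults.} Each clock and each bundle gets a \emph{vault}. Take a smallest complete binary tree that has a leaf for each of its targets, and assign the targets to leaves from left to right. Replace each tree node by a $52\times52$ grid, and call the first $26$ vertices of its last row its \emph{exits}. Join each target to $26$ vertices of the first row of its leaf grid. Match the exits of two sibling grids, in order, to the first row of their parent. The exits of the root grid are the \emph{hubs}.

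In a grid, any $26$ vertices of the first row can be joined to the exits by disjoint paths. This follows from Menger's theorem, since deleting $25$ vertices leaves an intact row and an intact column through each of the two sets. Hence every target has $26$ paths of length $O(\log m)$ through its vault to the hubs, disjoint apart from the target. The length bound does not depend on $\rho$, as a vault has $O(m\log m)$ targets. Choose $\rho=\Theta(\log m)$ to be at least this length and at least $60$. The number of vaults is $\rho^2+O(\log m)<2^{\rho-1}$.

Let $k=O(m\log^5m)$ be the number of vertices created so far. Finally, attach $2k$ pendant vertices to every hub.

\begin{lemma}\label{lem:graph}
The graph is planar, has bounded treewidth, and has $O(m\log^7m)$ vertices. A strategy lets at most $k$ vertices burn if and only if it lets no hub burn.
\end{lemma}
\begin{proof}
Draw the write path of a bundle above its read path, with the upper halves of the cells between them. Hang the targets below the read path, and draw the vault below the targets. A clock is drawn in the same way. These planar pieces share only $s$.

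Delete $s$ and the pendant vertices at the hubs. Up to subdivisions and pendant paths, each piece is obtained by replacing the vertices of a plane binary tree, with consecutive leaves joined, by sets of bounded size. For a bundle, one such set consists of a cell and the subtree of grids spanned by its eight leaves. A plane tree with consecutive leaves joined has treewidth at most three, so the treewidth of our graph is bounded. There are $O(\log^2m)$ hubs, which gives the number of vertices.

If no hub burns, then at most $k$ vertices burn. If a hub burns, then it does so before round $k$. At most $k$ of its pendant vertices are protected by the next round, so more than $k$ vertices burn.
\end{proof}

\subsection{Correctness}
Call a strategy \emph{winning} if it lets no hub burn. Within a slot, we number the rounds from $1$ to $\ell$.

\begin{lemma}\label{lem:complete}
If the circuit has an exact satisfying assignment, then there is a winning strategy.
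\end{lemma}
\begin{proof}
We protect all targets. In a cell whose link has value $\sigma$, we also protect $b_\sigma$, $c_\sigma$, $a_{1-\sigma}$, and $c_{1-\sigma}$. These four vertices separate the two halves of the cell and leave exactly one shortcut. So, provided that they are protected in time, the fire follows the timetable exactly and enters no vault.

Each $z_t$ is protected in round $t$. The four vertices of a cell are needed by rounds $\beta_\sigma$, $\beta_\sigma$, $\beta_{1-\sigma}-1$, and $\gamma_{1-\sigma}$ of the slot of its tail. The fire on the read path arrives only after that slot. In the slot of its head, the middle targets are needed by round $\mu+3\sigma$, and the other targets by round $\ell$. The sorted deadlines in a slot are therefore as follows.
\[
\begin{array}{ll}
\text{choice with outputs }1,0&2,3,3,4,5,7,7,8\\
\text{choice with outputs }0,1&2,3,3,5,5,6,7,8\\
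\text{split with input }1&2,3,3,6,6,6,8,9,9,16,\dots,16\\
\text{split with input }0&2,3,3,5,6,6,9,9,9,16,\dots,16\\
\text{copy with input }1&2,3,3,5,8,8,12,\dots,12\\
\text{copy with input }0&2,3,3,5,5,12,\dots,12\\
\text{clause, in the worst case}&5,5,5,5,8,8,24,\dots,24
\end{array}
\]
In each list the $i$-th entry is at least $i$, so all deadlines can be met.
\end{proof}

For the converse, fix a winning strategy. We consider times $t$, up to the end of the last slot, at which no slot is partly completed. The strategy is \emph{regular at $t$} if both of the following hold.
\begin{itemize}
\item The vertices protected by the end of round $t$ are exactly the targets $z_u$ of the clock rounds $u\le t$, and one vertex on each threat of each completed slot.
\item No cell has both $b_0$ and $b_1$ protected.
\end{itemize}

\begin{lemma}\label{lem:debt}
If the strategy is regular at $t$, then no target burns by round $t+\rho$.
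\end{lemma}
\begin{proof}
Let $D_i$ be the number of vaults that have a burning target after round $t+i\rho$. For $1\le i<\rho$, we count the protections made in rounds $t+1,\dots,t+(i+1)\rho$. Before these rounds, no vertex of a grid or of a clock path is protected.

Each of the $D_i$ vaults must receive at least $26$ of these protections in its grids, or else a hub burns. The rounds in question meet at most one slot. So at least $(i+1)\rho-24$ of them are clock rounds, and these belong to distinct clocks. For each such round $u$, either $z_u$ burns by round $u$, and its vault is counted in $D_{i+1}$, or a protection is made on the path from $s$ to $z_u$. Hence
\[
(i+1)\rho\ \ge\ 26D_i+(i+1)\rho-24-D_{i+1}.
\]
If $D_i\ge1$, this gives $D_{i+1}\ge26D_i-24\ge2D_i$. So $D_1\ge1$ would imply $D_\rho\ge2^{\rho-1}$, which exceeds the number of vaults.
\end{proof}

\begin{lemma}\label{lem:sound}
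If there is a winning strategy, then the circuit has a satisfying assignment.
\end{lemma}
\begin{proof}
Give a link the value $1$ if its vertex $b_1$ is protected by the end of the slot of its tail, and the value $0$ otherwise. We show by induction that the strategy stays regular and that the gate of each completed slot is satisfied. The strategy is regular at $0$. Suppose that it is regular at $t$.

If $t+1$ is a clock round, then the neighbor of $z_{t+1}$ on its clock is burning. By Lemma~\ref{lem:debt}, the strategy protects $z_{t+1}$, and so it is regular at $t+1$.

Otherwise a slot of length $\ell$ starts. By regularity, the write and read paths are unprotected, and every cell has an unprotected shortcut. So the fire is not behind the timetable. In particular, the vertices $w$ of the outgoing cells and the vertices $u_i$ of the incoming cells are burning by round $t$.

Extend each threat of an outgoing cell to a target, through the neighbor $u_i$ of its last vertex with $i$ odd. The fire would reach this target by round $t+16+1+36\le t+60$. For each of the $60-\ell$ clock rounds $u$ following the slot, take also the path from $s$ to $z_u$, without $s$. Together with the threats of the incoming cells, we have $60$ disjoint paths, none of which has a protected vertex at time $t$. By Lemma~\ref{lem:debt}, each must receive one by round $t+60$. So in these $60$ rounds each path receives exactly one protection, and no other vertex is protected.

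The same holds for the extensions with $i$ even. The two families of extensions are disjoint, so no protection lies on an extension. Thus each threat receives exactly one protection, and it must be made before the fire passes. This gives the following deadlines within the slot.
\begin{itemize}
\item The threats ending in $b_\sigma$ and $c_\sigma$ are due by rounds $\beta_\sigma$ and $\gamma_\sigma$, respectively.
\item If $b_\sigma$ is protected, then both are due by round $\beta_\sigma$. Indeed, $a_\sigma$ then burns by round $\beta_\sigma-1$. If $c_\sigma$ caught fire by round $\beta_\sigma$, the fire would follow an extension and reach a target by time $t+60$.
\item The two middle threats of an incoming cell of value $\sigma$ are due by round $\mu+3\sigma$. Its other six threats are due by round $\ell$.
\end{itemize}
All deadlines are at most $\ell$, so the rounds of the slot are used exactly for its threats.

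At most $i$ threats can be due by round $i$. We now use Table~\ref{tab}. If both $b_0$ and $b_1$ are protected in a first output, then four threats are due by round $3$. If both are protected in a second output, then eight are due by round $7$ at a choice gate, and ten by round $9$ at a split gate. Hence the strategy is regular at $t+\ell$.

It remains to check the gate. If a choice gate has both outputs $1$, then six threats are due by round $5$. If a split gate has input $0$, then six threats are due by round $6$, and an output $1$ would add a seventh. If a copy gate has input $0$, then five threats are due by round $5$, and an output $1$ would add a sixth. If a clause gate has all inputs $0$, then six threats are due by round $5$. So the condition of the gate holds.
\end{proof}

Theorem~\ref{thm:planar} follows from Lemmas~\ref{lem:circuit}, \ref{lem:graph}, \ref{lem:complete}, and~\ref{lem:sound}.

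\section{Open Problems}
\ff can be solved in time $2^{o(n)}$ on all graphs, and under the Satisfiability Hypothesis the exponent cannot be lowered to $n^{1-\varepsilon}$ even in the plane. Three questions suggest themselves.
\begin{itemize}
\item We made no attempt to optimize $c$. Can it be brought close to $1/2$, matching the known savings for 3-SAT?
\item The graphs of Theorem~\ref{thm:planar} are not outerplanar. Is there a $2^{O(n^{1-\varepsilon})}$-time algorithm on outerplanar graphs, or on graphs of treewidth two?
\item The same graphs have vertices of large degree. Does the lower bound hold for planar graphs of maximum degree three?
\end{itemize}

\end{document}
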